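\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Face}{\textsc{Face}}
\newcommand{\Vertex}{\textsc{Vertex}}

\title{Components of the cores of random planar graphs and maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, with high probability, the largest component of the 5-core of a uniform random labelled planar graph with $n$ vertices has $\Theta(\log n)$ vertices. This answers the case $k=5$ of a question of Noy and Ramos. We obtain the same order for the 4-core when edges have weight $1/2$, and the bound $O(\log n)$ for the 4-core of a uniform 3-connected planar map with $n$ edges. The conjecture of Noy and Ramos on the 4-core for edge weight $1$ remains open. The proofs rely on a decomposition along the faces of an induced subgraph, and on an exploration of maps with given minimum degree.
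\end{abstract}

\section{Introduction}

The $k$-core of a graph is its largest subgraph with minimum degree at least $k$. It is what remains after repeatedly deleting vertices of smaller degree. Cores are well understood in the Erd\H{o}s--R\'enyi model \cite{PSW}, but little is known about them in random planar graphs. There the $k$-core is empty for $k\ge6$. For $k\le5$ it has linear size with high probability, since every fixed connected planar graph appears linearly many times \cite{MSW}.

Noy and Ramos \cite{NR} determined the size of the 2-core, which has a component of linear size, and asked whether such a component exists for larger $k$. From experiments they conjectured that it does for $k=3$ and does not for $k=4$. As far as we know, no sublinear bound has been published for $k=4$ or $k=5$. By contrast, the largest connected, 2-connected and 3-connected components are all known to be linear \cite{GN,PS,GNR,FP}. Those results come from composition schemes in which vertices or edges are substituted. For cores one has to substitute faces, and this leads to maps with both a minimum degree condition and weights on faces of every degree. Triangulations with minimum degree conditions have been counted exactly \cite{Be}, but here we work with upper bounds.

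For $y>0$, let $G_{n,y}$ be the random labelled planar graph on $n$ vertices in which a graph with $m$ edges has probability proportional to $y^m$. The uniform model is $y=1$. The graph $G_{n,1/2}$ is the binomial random graph with edge probability $1/3$, conditioned to be planar.

\begin{theorem}\label{th:graph}
There are constants $0<c_1<c_2$ such that, with probability tending to $1$ as $n\to\infty$:
\begin{enumerate}
\item the largest component of the 5-core of $G_{n,1}$ has between $c_1\log n$ and $c_2\log n$ vertices;
\item the same holds for the 4-core of $G_{n,1/2}$.
\end{enumerate}
\end{theorem}

\noindent
Item 1 settles the question for $k=5$. We do not prove the conjecture for $k=4$, which concerns $y=1$. We do prove its analogue for convex polyhedra counted by edges, that is, for 3-connected planar maps. Such a map is its own 3-core.

\begin{theorem}\label{th:map}
There is a constant $c_3$ such that, with probability tending to $1$ as $n\to\infty$, every component of the 4-core of a uniform rooted 3-connected planar map with $n$ edges has at most $c_3\log n$ vertices.
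\end{theorem}

We need some known results. A \emph{network} is a connected graph with two unlabelled poles, which is a single edge or becomes 2-connected when the poles are joined. It is planar if it is so with the poles joined. If a 2-connected graph contains a 3-connected subgraph $L$, then it is obtained in a unique way from a 3-connected graph containing $L$ by replacing edges with networks \cite{T66}. The same holds for maps \cite{T63}. Mullin and Schellenberg \cite{MS} showed that the series of rooted 3-connected maps, with $x$ marking vertices and $D$ marking edges, is
\begin{equation}\label{eq:T}
T(x,D)=x^2D^2\left(\frac1{1+xD}+\frac1{1+D}-1-\frac{(1+U)^2(1+V)^2}{(1+U+V)^3}\right),
\end{equation}
where $U=xD(1+V)^2$ and $V=D(1+U)^2$. We evaluate it at the points
\begin{equation}\label{eq:crit}
x=\frac{(1+3t)(1-t)^3}{16t^3},\qquad D=\frac{3t^2}{(1-t)(1+3t)},\qquad 0<t<1.
\end{equation}
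The next lemma collects results of \cite{BGW,GN}; see also \cite{GNR} for general $y$.

\begin{lemma}\label{lem:GN}
Give weight $y>0$ to each edge, and let $G(z)=\sum g_nz^n/n!$ and $C(z)$ be the exponential generating functions of planar and connected planar graphs. Let $t\in(0,1)$ be the solution of
\[
1+y=\frac{1+2t}{(1+3t)(1-t)}\exp\left(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\right),
\]
and define $x$ and $D$ by \eqref{eq:crit}. Then $g_n\sim g\,n^{-7/2}\rho^{-n}n!$ for some $g,\rho>0$, and $\rho C'(\rho)=x$. At $x$, the series of planar networks has value $D$, and the networks with adjacent poles contribute $e=y(1+D)/(1+y)$.
\end{lemma}

In Section~\ref{sec:gf} we compute the weight of what can be placed in a face of an induced subgraph. In Section~\ref{sec:deg} we bound weighted sums over maps with minimum degree four or five. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

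\section{Generating functions of discs}\label{sec:gf}

\subsection{Reduced discs}

A \emph{reduced disc} is a simple plane map whose outer face is bounded by a cycle, rooted at an edge of this cycle, and in which every inner vertex is joined to the cycle by three paths that share only that vertex. Equivalently, adding an outer vertex adjacent to the whole cycle gives a 3-connected map. Let $W_i$ be the series of reduced discs with boundary length $i+1$, where $x$ marks inner vertices and $D$ marks inner edges. Put $W(z)=\sum_{i\ge2}W_iz^i$.

\begin{lemma}\label{lem:W}
At the point \eqref{eq:crit}, put $z_0=(1-t)(1+2t)/(1+3t)^2$, $c=(1-t)/(1+3t)$ and $\zeta=z/z_0$. Then for $0<z\le z_0$,
\begin{equation}\label{eq:W}
z+(1+D)W(z)=\frac{(1-t)(1+3t)^2}{32t^3\zeta}\left((1-\zeta)^{3/2}(1-c^2\zeta)^{1/2}-1+\frac{3+c^2}2\zeta-c\zeta^2\right).
\end{equation}
\end{lemma}

\begin{proof}
We first work with formal series. Let $M(u)=\sum_{i\ge1}M_iu^i$ count plane networks with multiple edges allowed. Here $x$ marks the vertices other than the poles, $\eta$ marks edges, and $u$ marks the length of the upper boundary. Put $D=M(1)$. A network is an edge, a series composition, a parallel composition, or a substitution in a 3-connected map. Therefore
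\[
D=\eta+\frac{xD^2}{1+xD}+\frac{D^2}{1+D}+\frac{T(x,D)}{x^2D},
\qquad\text{that is,}\qquad
\eta=\frac{D(1+U)^2(1+V)^2}{(1+U+V)^3}.
\]

Next we delete an edge, as in \cite{Br}. Networks that are not series compositions are counted by $M/(1+xM)$. Unless such a network is a single edge, deleting the first edge of its lower boundary leaves a network between the ends of that edge. The former second pole is marked on the upper boundary of the new network. Hence
\[
\frac{M}{1+xM}=\eta u+\eta\sum_{i\ge1}M_i(u+\dots+u^i).
\]
With $m=xM$ this reads
\begin{equation}\label{eq:m}
m(1-u)=\eta u(1+m)\bigl(x(1-u)+xD-m\bigr).
\end{equation}

Take a network counted by $M_i$ with $i\ge2$, and join its poles below it by a root edge. Add an outer vertex adjacent to the outer cycle, and consider the 3-connected component containing the resulting wheel. We see that the network arises uniquely from a reduced disc, by substituting networks for the inner edges and placing an optional network on the inner side of each boundary edge. Thus $M_i=x^{i-1}\eta^i(1+D)^{i+1}W_i$. Since $M_1=\eta(1+D)$, we obtain
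\[
m=z+(1+D)W(z),\qquad z=x\eta(1+D)u.
\]

Now regard $x$ and $D$ as independent variables. At \eqref{eq:crit} the system for $U,V$ has the solution $U=1/(3t)$, $V=(1+3t)/(3-3t)$. Its Jacobian vanishes there, so by convexity this is the only non-negative solution, and it gives the values of the two series. Consequently $T$ converges, and so does each $W_i$, as one sees by adding the outer vertex. Each coefficient of \eqref{eq:m} is a polynomial identity in $x,D,\eta$ and finitely many $W_i$. After clearing the denominators $1+D$ and $1+xD$ of $\eta$, it can be evaluated at \eqref{eq:crit}. There $\eta=16t^3/(1+3t)^2$ and $\zeta=(1-t)u$. The discriminant of \eqref{eq:m} equals $(1-\zeta)^3(1-c^2\zeta)$, and the root that is a power series is \eqref{eq:W}.
\end{proof}

\subsection{Face weights}

A \emph{chord} is an inner edge joining two boundary vertices. Fix $0<e\le D$, and define $w(z)=\sum w_iz^i$ in the same way as $W(z)$, except that chords have weight $D-e$. Then
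\[
W(z)=w\bigl(z+eW(z)\bigr).
\]
To see this, write the weight of each chord in $W$ as $(D-e)+e$, and call the chord special when the second term is chosen. Cutting along special chords preserves reducedness, and so does gluing. The piece containing the root edge is counted by $w$. Each of its other sides is a boundary edge, or a special chord with a reduced disc beyond it.

We give a face of degree $i+1$ the weight $F_i=x^{(i-1)/2}e^{(i+1)/2}w_i$. The series $F(s)=\sum F_is^i$ is then determined by \eqref{eq:W} and
\begin{equation}\label{eq:F}
F(s)=\frac{eW(z)}{\sqrt{xe}}\qquad\text{for}\qquad s=\frac{z+eW(z)}{\sqrt{xe}}.
\end{equation}
It converges at the value $s_0$ that corresponds to $z=z_0$. For a map $H$, let $F(H)$ be the product of the weights of its faces. If $H$ has $h$ vertices and $m$ edges, Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_{\text{faces }\varphi}\frac{\deg\varphi-2}2=h-2,
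\qquad
x^he^m\prod_{\text{faces }\varphi}w_{\deg\varphi-1}=x^2F(H).
\end{equation}

We need three cases. The first two are given by Lemma~\ref{lem:GN} with $y=1$ and $y=1/2$. The third, used for maps, is $t=1/3$, $x=1$, $D=e=1/4$. The values below are obtained by expanding \eqref{eq:F}. Each tail is $F(s_0)$ minus the preceding terms.
\[
\begin{array}{lcccccccl}
\hline
&t&s_0&F(s_0)&F_2\le&F_3\le&F_4\le&F_5,\dots,F_8\le&\text{tail}\\
\hline
y=1&0.626372&0.6267&0.1190&0.227&0.0694&&&\sum_{i\ge4}F_is_0^i<0.0129\\
y=1/2&0.49376&0.6547&0.1043&0.165&0.066&0.035&0.024&\sum_{i\ge9}F_is_0^i<0.003\\
\text{maps}&1/3&29/45&4/45&0.128&0.070&0.0423&0.030&\sum_{i\ge9}F_is_0^i<0.003\\
\hline
\end{array}
\]
We compare $F_i$ with $f_i=\alpha\theta^{i-2}+\beta\Theta^{i-2}$, where
\begin{equation}\label{eq:f}
(\alpha,\theta,\beta,\Theta)=
\begin{cases}
(0.195,\ 0.09,\ 0.033,\ 1.6)&\text{if }k=5,\\
(0.158,\ 0.4,\ 0.0072,\ 1.56)&\text{if }k=4.
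\end{cases}
\end{equation}
We take $k=5$ in the first case and $k=4$ in the other two. Bounding each term of a tail by the whole tail, the table gives $F_i<f_i$ for all $i\ge2$. Moreover $1/s_0<\Theta$. Hence there is $\lambda>1$ such that $F_i\le\lambda^{-(i-1)/2}f_i$ for all $i$. Define $f(H)$ in the same way as $F(H)$. By \eqref{eq:euler},
\begin{equation}\label{eq:lambda}
F(H)\le\lambda^{2-h}f(H).
\end{equation}

\subsection{Graphs with a marked induced subgraph}

Let $\mathcal H_{k,h}$ be the set of rooted simple planar maps with $h$ vertices and minimum degree at least $k$. Call a set of vertices of a graph a \emph{$k$-cluster} if it induces a connected subgraph with minimum degree at least $k$. Every component of the $k$-core is induced by a $k$-cluster.

\begin{lemma}\label{lem:marked}
Let $k\ge4$. In the setting of Lemma~\ref{lem:GN}, the exponential generating function of planar graphs with a marked $k$-cluster of size $h$, evaluated at $\rho$, is at most $G(\rho)\,x^2\sum_{H\in\mathcal H_{k,h}}F(H)$.
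\end{lemma}

\begin{proof}
Let $S$ be the cluster and $H$ the graph it induces. Temporarily add all missing edges inside $S$. The clique on $S$ is 3-connected, so it lies in one block, and in one 3-connected component of that block. From this component delete those edges inside $S$ whose network consists only of an added edge, and call the result $K$. Then $K$ is simple and contains $H$. Every vertex of $K$ outside $S$ is joined to $S$ by three paths that share only that vertex.

The original graph is recovered from $K$ in three steps: replace the edges with networks, attach a rooted connected graph at every vertex, and add further components. In particular $K$ is planar. The networks are planar too. Indeed, since $H$ is connected, the poles of each network are adjacent or are joined by a path outside it.

The networks on the edges of $H$ have adjacent poles. Those on the other edges of $K$ inside $S$ do not, because $H$ is induced. By Lemma~\ref{lem:GN}, the three steps therefore contribute at most a factor $G(\rho)$, together with the following weights: $x$ for each vertex of $K$, $e$ for each edge of $H$, $D-e$ for each other edge inside $S$, and $D$ for each remaining edge.

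Choose an embedding of $K$, and root it at an edge of $H$. A rooted map with $N$ vertices has $N!$ labellings, so it suffices to sum these weights over unlabelled rooted maps. In each face of $H$, unfold the boundary walk into a cycle with one vertex per corner. This cycle and the part of $K$ inside the face form a reduced disc, whose chords have weight $D-e$. The map $H$ and these discs determine $K$, and \eqref{eq:euler} gives the result.
\end{proof}

\section{Maps with minimum degree four or five}\label{sec:deg}

The goal of this section is the following bound.

\begin{lemma}\label{lem:main}
For $k\in\{4,5\}$ and the weights \eqref{eq:f}, we have $\sum_h\sum_{H\in\mathcal H_{k,h}}f(H)<\infty$.
\end{lemma}

An \emph{appendage} is a simple planar map with at least one edge, rooted at a corner, in which all vertices except possibly the root vertex have degree at least $k$. Its root face has some degree $\ell\ge3$. Its weight is $\Theta^\ell$ times the product of $f_{\deg\varphi-1}$ over the other faces $\varphi$. Let $\Pi$ be the total weight of all appendages. We have $f_{i+1}\le\Theta f_i$ and $f_{\ell-1}\le\Theta^\ell$, so it is enough to show that $\Pi<\infty$.

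We do so with a peeling exploration, in the spirit of \cite{An}. As in valence-based mesh coding \cite{TG,AD}, each boundary vertex records how many edges it still needs.

\subsection{The exploration}

At each stage the explored edges form a connected map, and all unexplored edges lie in one of its faces. We read the boundary of this face from left to right. An explored vertex that is not yet finished is either \emph{active} or \emph{waiting}, and all its unexplored edges lie in one corner. The active corners come before the waiting ones. We maintain the following invariant:
\begin{equation}\label{eq:inv}
\text{no unexplored edge joins two waiting vertices.}
\end{equation}

The \emph{gap} is the boundary walk from the last active corner to the first waiting corner, and we use the same word for its length. The \emph{next edge} is the leftmost unexplored edge at the first waiting corner. It lies on the same face of the appendage as the gap.

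Each waiting vertex has a letter $(d,\ell)$. The \emph{demand} $d\ge1$ is a lower bound on its number of unexplored edges, and $\ell$ is the length of the boundary walk to the next waiting corner. The letters form a word $\omega$. The root vertex is given a dummy half-edge that is never explored, so it always remains the last waiting vertex, with letter $(1,1)$.

Exploring the next edge is always followed by a \emph{hit} on the first letter $(d,\ell)$. If $d\ge2$, the demand decreases by one and the gap becomes $1$. If $d=1$ there are two outcomes. Either the vertex has further edges, the letter stays and the gap becomes $1$; or the vertex is finished, the letter is deleted and the gap becomes $1+\ell$.

The exploration consists of two procedures that call each other.

\medskip\noindent
$\Face(v)$, where $v$ is the last active vertex. While the next edge leads to an unexplored vertex, call \Vertex. After that the next edge leads to $v$, as we show below. Exploring it closes a face. Any unexplored edges between this edge and the gap form an appendage rooted at $v$, which is explored at once.

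\medskip\noindent
\Vertex. Explore the next edge, make its new end $w$ active, and perform a hit. While $w$ has an unexplored edge to a waiting vertex, call $\Face(w)$ and then perform a hit. Let $i$ be the gap of $w$ at the end. If $w$ still has unexplored edges, it is \emph{pushed}: it becomes the first waiting vertex, with $\ell=i$, and the gap of the caller increases by $1$. Otherwise $w$ is finished, and the gap of the caller increases by $1+i$.

\medskip
The loop in \Vertex{} ensures \eqref{eq:inv}. When $\Face(v)$ is called, $v$ has an unexplored edge to a waiting vertex. This edge and the boundary between its ends enclose a closed disc that contains the next edge. The only explored vertices with unexplored edges in this disc are $v$ and waiting vertices. By \eqref{eq:inv}, the next edge leads to $v$ or to an unexplored vertex, as claimed.

To explore a whole appendage, start with its root vertex and gap $0$. Call \Vertex{} until all edges are explored, measuring the gap from the root corner. The final gap is the degree of the root face. The first call makes no call of \Face, since the map is simple, and the last call does not push.

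A call of \Face{} is \emph{dirty} if its last call of \Vertex{} pushes. Otherwise, and in particular if it makes no such call, it is \emph{clean}. A \emph{run} is a sequence of consecutive calls of $\Face(w)$, with the hits between them, of which only the last is clean. A run is \emph{trivial} if it is a single call with no new vertex and no appendage. Its \emph{score} is $3$ if one of its calls meets an appendage. Otherwise its score is the number of its calls, capped at $3$.

The calls of $\Face(w)$ split into runs. Indeed, consider the outermost edge from $w$ to a vertex that was waiting when $w$ was discovered. All vertices discovered before this edge is explored lie in the disc it encloses. So the call that explores this edge is clean, and it is the last call.

We attach to $w$ a \emph{deficit} $\delta$, initially $k-1$. A run of score $1$ or $2$ decreases $\delta$ by its score, but not below $0$. A run of score $3$ sets $\delta$ to $0$. Thus $w$ has at least $\delta$ unexplored edges between runs. It can be finished without being pushed only if $\delta=0$. If it is pushed, we give it the demand $\max(1,\delta)$.

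The choices made in an exploration, together with the appendages it meets, determine the map. We may therefore bound $\Pi$ by summing over all sequences of choices that obey the rules on hits, runs and deficits, and in which a face is closed only when the gap is at least $2$.

\subsection{A system of inequalities}

Put $r=5/2$ and
\[
\Phi(\omega)=\prod_{(d,\ell)\in\omega}r^{1-d}\Theta^{\ell-1}.
\]
A \emph{configuration} consists of a gap $i\ge1$ and a word $\omega$, with first letter $(d,\ell)$. We use six types of configurations, which may overlap:
\[
\begin{array}{lll}
1:\ i=1;&2:\ i=1,\ d\ge2;&3:\ i=1,\ \ell\ge2;\\
4:\ i=1,\ d\ge2,\ \ell\ge2;\quad&5:\ i=2;&6:\ i\ge3.
\end{array}
\]
A function of the configuration is \emph{bounded by} $b\in\mathbb R^6$ if it is at most $b_\tau\Phi(\omega)$ on each type $\tau\le5$, and at most $b_6\Theta^{i-3}\Phi(\omega)$ on type $6$. Define
\begin{align*}
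L_1b&=b_1+\max\{(r-1)b_1,\ b_5,\ b_6/\Theta\},&L_2b&=rb_1,\\
L_3b&=b_3+\max\{(r-1)b_3,\ b_6/\Theta\},&L_4b&=rb_3.
\end{align*}
Decreasing a demand multiplies $\Phi$ by $r$, and deleting a letter $(1,\ell)$ divides it by $\Theta^{\ell-1}$. Hence, for a function bounded by $b$, the sum over the outcomes of a hit on $\omega$ is at most $(L_1b)\Phi(\omega)$. We may replace $L_1$ with $L_2$, $L_3$ or $L_4$ when the first letter of $\omega$ is as in type $2$, $3$ or $4$, respectively.

The unknowns of our system are a number $\varepsilon$ and three vectors $u_1,u_2,u_3\in\mathbb R^6$. In addition, for each $j\in\{1,2,3\}$ and $X\in\{\theta,\Theta\}$, there is a vector $q\in\mathbb R^6$ and there are numbers $A_0,\dots,A_{k-1}$. We show the dependence on $(j,X)$ by a superscript when needed, and we set $A_\delta=A_0$ for $\delta<0$. Let $u_0=(0,0,0,0,f_2,f_3)$, and let
\[
(\kappa,\gamma)=(1,0),\quad(0,u_0+u_1),\quad(0,u_2+u_3)\qquad\text{for }j=1,2,3,\text{ respectively}.
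\]
For each $(j,X)$ define
\begin{align*}
p_\delta&=r^{2-\delta}q_2,&p'_\delta&=\Theta r^{2-\delta}q_4\qquad(\delta\ge3),\\
p_2&=q_1,&p'_2&=\Theta q_3,\\
p_1&=q_1+q_5,&p'_1&=\Theta q_3+q_6,\\
p_0&=p_1+X(\kappa+XA_{k-1}),&p'_0&=p'_1+X^2(\kappa+XA_{k-1}),
\end{align*}
and the vectors
\begin{align*}
B_\delta&=(p_\delta,p_\delta,p_\delta,p_\delta,p'_\delta,\Theta p'_\delta)+A_{\delta-1}(u_0+u_1)+A_{\delta-2}u_2+A_0u_3,\\
J&=(A_{k-1},\ L_2B_{k-1},\ L_3B_{k-1},\ L_4B_{k-1},\ XA_{k-1},\ X^2A_{k-1}).
\end{align*}

\begin{lemma}\label{lem:system}
Suppose that the unknowns are non-negative, and that
\begin{equation}\label{eq:sys1}
q\ge\gamma+XB_{k-1},\qquad A_\delta\ge L_1B_\delta\quad(0\le\delta\le k-1)
\end{equation}
for each $(j,X)$. Suppose also that
\begin{equation}\label{eq:sys2}
\begin{split}
u_j&\ge\alpha J^{j,\theta}+\beta J^{j,\Theta}\qquad(j=1,2),\\
u_3&\ge\alpha J^{3,\theta}+\beta J^{3,\Theta}+\varepsilon\bigl(J^{1,\Theta}+J^{2,\Theta}+J^{3,\Theta}+(0,0,0,0,1,\Theta)\bigr),\\
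\varepsilon&\ge f_5\Theta^{-2}p_{k-1}^{1,\Theta}.
\end{split}
\end{equation}
Then $\Pi\le\Theta p_{k-1}^{1,\Theta}$.
\end{lemma}

\begin{proof}
The \emph{value} of a run is the product of the weights of all faces closed during it, multiplied by $\Phi$ of its final word.

Fix $(j,X)$ and any non-negative function $\Gamma$ bounded by $\gamma$. Consider a call of $\Face(v)$ in progress, and a continuation of it up to the moment when its own face is about to be closed. The value of this continuation is the product of three factors:
\begin{itemize}
\item the weights of the faces closed in the nested calls;
\item $X$ raised to the further increase of the gap of $v$, where the first unit of each call of \Vertex{} is counted when that call starts;
\item $\kappa\Phi$ if $\Face(v)$ is clean, and the sum of $\Gamma$ over the outcomes of the following hit if it is dirty.
\end{itemize}
We prove three statements.
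\begin{enumerate}
\item[(a)] $\Pi\le\Theta p_{k-1}^{1,\Theta}$.
\item[(b)] The total value of the non-trivial runs of score $j$, as a function of the initial configuration, is bounded by $u_j$.
\item[(c)] Suppose that $\Face(v)$ has called \Vertex. Suppose that the new vertex $w$ has deficit $\delta$, and has just performed its initial hit or the hit following a run. Then the total value of the continuations is bounded by $B_\delta$.
\end{enumerate}
We restrict all sums to objects with at most $N$ explored edges and use induction on $N$. For each $N$ we prove (a), (b) and (c) in this order. Every appeal to the same or to a later statement is made after an edge has been explored. By \eqref{eq:sys1}, statement (c) gives the bound $A_\delta\Phi$ just before the hit.

\emph{Leaving a vertex.} Suppose that $w$ makes no further call of \Face, and that its configuration is $(i,\omega)$. We claim that the continuations contribute at most $p_\delta\Phi(\omega)$ if $i=1$, and at most $p'_\delta\Theta^{i-2}\Phi(\omega)$ if $i\ge2$.

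If $w$ is pushed with demand $d$, then $\Phi$ is multiplied by $r^{1-d}\Theta^{i-1}$. The next edge either closes the face or starts a new call of \Vertex. In both cases $w$ is hit. After the hit, the two cases together are bounded by $\gamma+XB_{k-1}\le q$. For $i=1$, the hit leads to type $2$ if $d\ge3$, to type $1$ if $d=2$, and to type $1$ or $5$ if $d=1$. For $i\ge2$ the corresponding types are $4$, then $3$, then $3$ or $6$. This gives $p_\delta$ and $p'_\delta$ for $\delta\ge1$.

If $\delta=0$, then $w$ may also be finished. This contributes a factor $X^i$, which is at most $X^2\Theta^{i-2}$ when $i\ge2$. It is followed by a clean end or by a new call of \Vertex, which together give at most $(\kappa+XA_{k-1})\Phi(\omega)$. This proves the claim.

\emph{Proof of (a).} The exploration of an appendage can be viewed as a clean call of \Face{} with $X=\Theta$ and $j=1$. Its initial and final words have $\Phi=1$. Its first call of \Vertex{} contributes $\Theta$, and pushes a vertex with gap $1$ and deficit $k-1$. So (a) follows from the claim.

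\emph{Proof of (b).} Consider the first call of \Face{} in the run, and suppose that it discovers a vertex and meets no appendage. If its final gap is $i'$, its face has weight $\alpha\theta^{i'-2}+\beta\Theta^{i'-2}$.

For score $1$, this call must be clean. For score $2$, it is dirty and is followed by a run of score $1$. For score $3$, it is dirty and is followed by a run of score $2$ or $3$. Trivial runs are bounded by $u_0$. By induction, these three cases are covered by the three choices of $(\kappa,\gamma)$.

If the initial gap is $i$, the first call of \Vertex{} raises it to $i+1$. Apply (c) after the initial hit of this call. The sum with face weight $X^{i'-2}$ is then at most $X^{i-1}A_{k-1}\Phi$. On types $\tau=2,3,4$ we may replace $A_{k-1}$ with $L_\tau B_{k-1}$. Hence this sum is bounded by $J^{j,X}$, and these runs are bounded by $\alpha J^{j,\theta}+\beta J^{j,\Theta}$.

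Now suppose that the first call meets an appendage, so that the score is $3$. If the root face of the appendage has degree $\ell$, the closed face has weight $f_{i'+\ell}\le f_5\Theta^{i'+\ell-5}$. By (a), the sum over all appendages is at most
\[
f_5\Pi\,\Theta^{i'-5}\le\varepsilon\Theta^{i'-2}.
\]
The runs whose first call discovers a vertex are therefore bounded by $\varepsilon\sum_jJ^{j,\Theta}$. The others are bounded by $\varepsilon(0,0,0,0,1,\Theta)$. Thus (b) follows from \eqref{eq:sys2}.

\emph{Proof of (c).} Either $w$ makes no further call, or it performs a run followed by a hit. The first case gives the first term of $B_\delta$, by the claim. In the second case, runs of score $1$, $2$ and $3$ give the other three terms, by (b) and induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $\varepsilon=0.0006$ and the values in Table~\ref{tab:4} or Table~\ref{tab:5}. Direct substitution shows that \eqref{eq:sys1} and \eqref{eq:sys2} hold, so $\Pi<\infty$.

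As an example, let $k=4$ and $(j,X)=(1,\Theta)$. Then $p_3=0.0356$ and $p'_3=0.05304$, and
\[
B_3\le(0.0700,\ 0.0570,\ 0.0563,\ 0.0540,\ 0.2102,\ 0.1718).
\]
Thus $\Theta B_3\le q$. The numbers $L_1B_0,\dots,L_1B_3$ are less than $8.13$, $2.38$, $0.77$ and $0.281$, as required. The first entry of the first inequality in \eqref{eq:sys2} reads $0.0048\ge0.158\cdot0.0172+0.0072\cdot0.281$.
\end{proof}

\section{Proof of Theorem~\ref{th:graph}}\label{sec:proof1}

Let $(k,y)$ be $(5,1)$ or $(4,1/2)$.

\subsection{The upper bound}

By Lemma~\ref{lem:marked}, the expected number of $k$-clusters of size at least $h_0$ in $G_{n,y}$ is at most
\[
\frac{n!\,\rho^{-n}}{g_n}\,G(\rho)\,x^2\sum_{h\ge h_0}\ \sum_{H\in\mathcal H_{k,h}}F(H).
\]
The first factor is $O(n^{7/2})$ and $G(\rho)$ is finite, by Lemma~\ref{lem:GN}. The double sum is $O(\lambda^{-h_0})$, by \eqref{eq:lambda} and Lemma~\ref{lem:main}. For $h_0=4\log n/\log\lambda$ the expectation tends to $0$.

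\subsection{The lower bound}

We count pendant copies, as in \cite{MSW}. Let $H$ be a chain of icosahedra joined by bridges and rooted at a vertex. Let $h$ be its number of vertices, $m\le3h$ its number of edges, and $a=2^{O(h)}$ its number of rooted automorphisms. Let $N$ count the sets of $h$ vertices of $G_{n,y}$ that induce a copy of $H$, and are joined to the other vertices by exactly one edge, at the root of the copy.

For $n>2h$ any two such sets are disjoint, since they are sides of bridges and have the same size. Hence
\begin{align*}
\mathbb E N&=\frac{n!}{(n-h)!}\,\frac{y^{m+1}}a\,(n-h)\,\frac{g_{n-h}}{g_n},\\
\mathbb E N(N-1)&=\frac{n!}{(n-2h)!}\,\frac{y^{2m+2}}{a^2}\,\bigl((n-2h)^2+y^{-1}\bigr)\,\frac{g_{n-2h}}{g_n}.
\end{align*}
The term $y^{-1}$ accounts for two copies joined to each other. For $h=O(\log n)$, Lemma~\ref{lem:GN} gives $\mathbb EN\sim n\rho^hy^{m+1}/a$ and $\mathbb EN(N-1)\sim(\mathbb EN)^2$.

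Let $h$ be the least multiple of $12$ that exceeds $c_1\log n$. If $c_1$ is small, then $\mathbb EN\to\infty$, and Chebyshev's inequality shows that $N>0$ with high probability. Since $H$ is connected and has minimum degree $5$, each copy lies in one component of the $k$-core. \qed

\section{3-connected planar maps}\label{sec:proof2}

\paragraph{Decomposition of marked maps.}
Let $K$ be a 3-connected planar map with a marked 4-cluster $S$ of size $h$, rooted at an edge of the induced map $H$. By Menger's theorem, every vertex outside $S$ is joined to $S$ by three paths that share only that vertex. As in Lemma~\ref{lem:marked}, each face of $H$ therefore contains a reduced disc. These discs have no chords, because $H$ is induced.

Give weight $1/4$ to every edge. This is the case $x=1$, $D=e=1/4$ of Section~\ref{sec:gf}, in which chords have weight $0$. By \eqref{eq:euler}, the total weight of such marked maps is at most $\sum_{H\in\mathcal H_{4,h}}F(H)$.

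\paragraph{Proof of Theorem~\ref{th:map}.}
The number of rooted 3-connected maps with $n$ edges is asymptotic to a positive constant times $n^{-5/2}4^n$ \cite{T63}. Allowing an arbitrary root instead of a root in $H$ multiplies the number of marked maps by at most $2n$. By \eqref{eq:lambda} and Lemma~\ref{lem:main}, the expected number of 4-clusters of size at least $h_0$ is $O(n^{7/2}\lambda^{-h_0})$. It tends to $0$ for $h_0=4\log n/\log\lambda$. \qed

\section{Concluding remarks}

Lemma~\ref{lem:marked} also applies with $k=4$ and $y=1$. The conjecture of Noy and Ramos on the 4-core would therefore follow, with a logarithmic bound, from the convergence of
\[
\sum_h\lambda^h\sum_{H\in\mathcal H_{4,h}}F(H)
\]
for some $\lambda>1$ and the weights \eqref{eq:F} with $y=1$. We have not been able to prove this. The main change is that the weight of a triangle rises from $0.165$ to $0.227$, and we found no solution of \eqref{eq:sys1} and \eqref{eq:sys2} in that case. Our types keep information on the first letter of the word only, and treat the others in the worst case. It would be natural to try types that describe longer prefixes.

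Tables~\ref{tab:4} and~\ref{tab:5} list the solutions used in the proof of Lemma~\ref{lem:main}.

\begin{table}[htb]
\centering\small
\begin{tabular}{l|rrrrrr|rrrr}
\hline
&1&2&3&4&5&6&$A_0$&$A_1$&$A_2$&$A_3$\\
\hline
$u_1$&4.8&3.0&2.7&2.3&4.4&5.6\\
$u_2$&5.2&2.8&2.6&2.1&2.8&2.2\\
$u_3$&2.2&1.5&1.5&1.4&2.2&2.6\\
\hline
$q^{1,\theta}$&1.7&1.2&1.2&1.1&5.2&3.5&1060&212&55&17.2\\
$q^{1,\Theta}$&110&89&88&85&328&269&8200&2410&780&281\\
$q^{2,\theta}$&7.3&4.8&4.4&3.9&179&86&495&483&105&28.8\\
$q^{2,\Theta}$&35.7&28.7&28.1&26.7&267&159&1330&810&238&82.1\\
$q^{3,\theta}$&8.5&5.3&5.1&4.5&8.0&7.5&47&43&25&9.9\\
$q^{3,\Theta}$&24.2&19.2&18.9&17.9&53.8&48.5&530&260&107&42\\
\hline
\end{tabular}
\caption{A solution for $k=4$, in units of $10^{-3}$. Columns 1 to 6 are the types. The row of $q^{j,X}$ also gives the numbers $A_\delta^{j,X}$.}
\label{tab:4}
\end{table}

\begin{table}[htb]
\centering\small
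\begin{tabular}{l|rrr|rrrrr}
\hline
&1--4&5&6&$A_0$&$A_1$&$A_2$&$A_3$&$A_4$\\
\hline
$u_1$&5.0&7&11.2\\
$u_2$&5.6&3&4\\
$u_3$&2.2&2&3\\
\hline
$q^{1,\theta}$&0.1&0.2&0.2&240&63&19&6.3&2.8\\
$q^{1,\Theta}$&48&161&112&7400&2350&800&300&131\\
$q^{2,\theta}$&5.4&237&83&630&630&174&56&20\\
$q^{2,\Theta}$&16.5&283&112&1160&810&260&94&37\\
$q^{3,\theta}$&8&5.6&7.5&46&46&33&17&8\\
$q^{3,\Theta}$&13&25&22&250&145&72&34&15.3\\
\hline
\end{tabular}
\caption{A solution for $k=5$, in units of $10^{-3}$. The entries for types 1 to 4 coincide.}
\label{tab:5}
\end{table}

\end{document}
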